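\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\uw}{\underline w}
\newcommand{\ow}{\overline w}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Optimal regularity of flat two-phase free boundaries]{Optimal regularity of flat free boundaries for two-phase problems in divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that flat free boundaries of two-phase problems in divergence form are $C^1$ when the coefficients are Dini continuous and the right hand side is in $L^{n,1}$, and we find the optimal modulus of continuity of the normal. The two phases may obey different equations. The flatness required depends on the solution only through the logarithm of its supremum. Examples show that the Dini condition, the Lorentz exponent and the logarithm cannot be improved.
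\end{abstract}

\maketitle

\section{Introduction and Statements of the Main Theorems}

The regularity theory for viscosity solutions of two-phase problems was founded by Caffarelli \cite{C1,C2}. It was extended to pairs of different operators in \cite{Fe}, to variable coefficients in \cite{FS}, and to distributed sources in \cite{DFS1}, by the method of \cite{D}. For divergence form equations with H\"older coefficients and bounded right hand side, De Silva, Ferrari and Salsa \cite[Theorem 1.4]{DFS2} proved that a free boundary is $C^{1,\gamma}$, for some $\gamma>0$, if it is flat enough in terms of the Lipschitz constant of the solution. Here we obtain the optimal form of that theorem.

Later work covers higher regularity \cite{DFS3}, the $p$-Laplacian near a nondegenerate two-plane solution (see \cite[Theorem 3.1]{FL}, where no Lipschitz bound is assumed), and uniform estimates for minimizers \cite{ASW}. In these results the coefficients are at least H\"older continuous and the sources are bounded. We know of no earlier two-phase flatness theorem under the Dini condition, which is the threshold for $C^1$ estimates in the linear theory.

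Let $n\ge2$ and $\cL_\pm=\dv(A_\pm(x)\nabla\,\cdot)$. In $B_1\subset\R^n$ we study the problem
\begin{equation}\label{FB}
\begin{cases}
\cL_+u=f&\text{in }\Omega^+(u)=\{u>0\},\\
\cL_-u=f&\text{in }\Omega^-(u)=\{u\le0\}^\circ,\\
u_\nu^+=G(u_\nu^-,\nu,x)&\text{on }F(u)=\p\{u>0\}\cap B_1,
\end{cases}
\end{equation}
where $\nu$ is the unit normal pointing into $\Omega^+(u)$ and $u^\pm_\nu=|\nabla u^\pm|$. The problem of \cite{DFS2}, which we call the \emph{model problem}, is the case $A_+=A_-=A$ with
\begin{equation}\label{model}
\langle A\nabla u^+,\nabla u^+\rangle-\langle A\nabla u^-,\nabla u^-\rangle=1\quad\text{on }F(u),
\end{equation}
that is, $G(\beta,\nu,x)=(\beta^2+\langle A(x)\nu,\nu\rangle^{-1})^{1/2}$.

A \emph{gauge} is a function $\omega:(0,1]\to(0,\infty)$ such that $\omega(r)/r$ is nonincreasing and $\sqrt r\,\omega(r)$ is nondecreasing. Every concave modulus of continuity is a gauge. We put
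\[
I(\omega)=\int_0^1\frac{\omega(t)}t\,dt,\qquad
\omega^*(r)=r+\int_0^r\frac{\omega(t)}t\,dt+r\int_r^1\frac{\omega(t)}{t^2}\,dt .
\]
Fix $0<\lambda\le1\le\Lambda$ and a gauge $\omega$. The data are subject to three hypotheses.
\begin{itemize}
\item[(H1)] The matrices $A_\pm$ are symmetric, with eigenvalues in $[\lambda,\Lambda]$.
\item[(H2)] $G\ge\lambda$, and $G$ is nondecreasing in $\beta$. The function
\[g(t,\nu,x)=\log G(e^t-1,\nu,x)\]
is $C^{1,1}$ in $(t,\nu)\in[0,\infty)\times S^{n-1}$, with first and second derivatives bounded by $\Lambda$.
\item[(H3)] If $x,y\in B_1$ and $|x-y|\le r\le1$, then
\begin{gather*}
|A_\pm(x)-A_\pm(y)|\le\omega(r),\qquad |g(t,\nu,x)-g(t,\nu,y)|\le\omega(r),\\
\int_{B_r(x)\cap B_1}|f|\le r^{n-1}\omega(r).
\end{gather*}
\end{itemize}
Condition (H2) allows \eqref{model}, its analogue with two matrices, and the one-phase condition $G\equiv1$.

\begin{defn}\label{visc}
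A function $u\in C(B_1)$ is a viscosity solution of \eqref{FB} if:
\begin{enumerate}
\item $u$ is an $H^1_{\rm loc}$ weak solution of $\cL_\pm u=f$ in $\Omega^\pm(u)$;
\item whenever $x_0\in F(u)$, $\alpha>0$, $\beta\ge0$, and $d$ is a smooth function with $d(x_0)=0$ and $\nabla d(x_0)=\nu\in S^{n-1}$, the inequality $\alpha d^+-\beta d^-\le u$ (resp.\ $\ge u$) near $x_0$ implies $\alpha\le G(\beta,\nu,x_0)$ (resp.\ $\ge$).
\end{enumerate}
\end{defn}

These test functions are among those of \cite{DFS2}, so the solutions considered there are solutions in this sense. Constants depending only on $n,\lambda,\Lambda$ are called universal and denoted by $c,C$. We write $x=(x',x_n)$, $B_r'=B_r\cap\{x_n=0\}$, and $K^\pm(u)=\Omega^\pm(u)\cup F(u)$. Note that $K^-(u)=\{u\le0\}$.

\begin{thm}[Flatness implies $C^{1,\omega^*}$]\label{main}
Assume {\rm(H1)--(H3)} with $I(\omega)<\infty$. There are positive constants $\bar\delta,r_0,\bar C$, depending only on $n,\lambda,\Lambda,\omega$, with the following property. Let $u$ be a bounded viscosity solution of \eqref{FB} such that
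\begin{equation}\label{flat}
B_1\cap\{x_n\le-\delta\}\subset\{u\le0\}\subset\{x_n\le\delta\},
\end{equation}
where
\begin{equation}\label{size}
0<\delta\le\frac{\bar\delta}{\log(e+\|u\|_{L^\infty(B_1)})}.
\end{equation}
Then $\Omega^+(u)=\{x_n>h(x')\}$ in $B_{1/2}$, where $h\in C^1(B'_{1/2})$, $|\nabla h|\le1$ and
\[
|\nabla h(x')-\nabla h(y')|\le\bar C\,\omega^*(|x'-y'|).
\]
Moreover, the free boundary condition holds pointwise. If $x_0\in F(u)\cap B_{1/2}$ and $\nu$ is the normal at $x_0$, there are $\beta\ge0$ and $\alpha=G(\beta,\nu,x_0)$ such that, for $r\le r_0$,
\begin{equation}\label{expansion}
\begin{aligned}
|u-\alpha\,(x-x_0)\cdot\nu|&\le\bar C\alpha\,r\omega^*(r)&&\text{in }K^+(u)\cap B_r(x_0),\\
|u-\beta\,(x-x_0)\cdot\nu|&\le\bar C(1+\beta)\,r\omega^*(r)&&\text{in }K^-(u)\cap B_r(x_0).
\end{aligned}
\end{equation}
\end{thm}

The solution is not assumed to be Lipschitz, and the estimate for $h$ does not depend on $u$. For the model problem we obtain the following statement.

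\begin{cor}\label{cor}
Let $u$ solve the model problem and satisfy \eqref{flat}--\eqref{size}, with $\bar\delta$ small depending on $n,A,f$.
\begin{enumerate}
\item If $A$ is Dini continuous and $f\in L^{n,1}$, then $F(u)$ is $C^1$ in $B_{1/2}$.
\item Let $A\in C^{0,\bar\gamma}$ and $f\in L^p$, with $0<\bar\gamma\le1$ and $n<p\le\infty$, and put $\gamma=\min\{\bar\gamma,1-n/p\}$. If $\gamma<1$, then $F(u)$ is $C^{1,\gamma}$ in $B_{1/2}$. If $\gamma=1$, its normal has modulus of continuity $\bar Cr\log(e/r)$.
\end{enumerate}
\end{cor}

Our second theorem shows that the modulus $\omega^*$, the Dini and Lorentz conditions, and the restriction \eqref{size} are sharp.

\begin{thm}[Optimality]\label{sharp}
For every small $\delta>0$ there are viscosity solutions satisfying \eqref{flat} of each of the following kinds.
\begin{itemize}
\item[(a)] Given a concave modulus of continuity $\omega$, a solution of the model problem with $f=0$, ${\rm Lip}(u)\le2$ and $0\in F(u)$, where $A(0)=I$ and $A$ has modulus $\delta\omega$. If $I(\omega)=\infty$, then $F(u)$ is not a Lipschitz graph near $0$, in any direction. If $I(\omega)<\infty$, then
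\[\liminf_{r\to0}\frac1{\omega^*(r)}\sup_{B'_r}|\nabla h-\nabla h(0)|>0.\]
\item[(b)] Given $q>1$, a solution of the model problem with $A=I$, $\|f\|_{L^{n,q}}\le\delta$ and ${\rm Lip}(u)\le2$, whose free boundary is not a Lipschitz graph near $0$.
\item[(c)] If $n\ge3$, a solution of \eqref{FB} with $A_\pm=I$, $f=0$ and $\|u\|_{L^\infty}\le e^{C_0/\delta}$, whose free boundary in $B_{1/2}$ is not a graph over $\{x_n=0\}$. Here $C_0$ and $G=G(\beta,\nu)$ do not depend on $\delta$, and $G$ satisfies {\rm(H2)} for some $\Lambda$.
\item[(d)] A Lipschitz solution of the model problem with $A=I$ and $\|f\|_{L^\infty}\le\delta$, whose free boundary in $B_{1/2}$ is not a graph over $\{x_n=0\}$.
\end{itemize}
\end{thm}

Thus the flatness threshold must depend on $u$ even for the model problem. The logarithm is optimal for the class \eqref{FB} when $n\ge3$; we do not claim that it is optimal for \eqref{model}. The examples in (a) and (b) are spirals. Related ones occur in other two-phase settings in \cite{AK,BET}.

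As in \cite{D,DFS1,DFS2}, we prove Theorem \ref{main} by linearizing to a transmission problem. The main new step is the construction of barriers. In \cite{DFS2} one takes a barrier for the frozen operator and adds a corrector, leaving its free boundary unchanged. With Dini coefficients the gradient of this corrector at scale $r$ is only bounded by $\int_0^r\omega(t)\,dt/t$, which need not be summable over dyadic scales. We correct the free boundary of the barrier as well, by solving a nonlinear fixed point problem. This reduces the error to $\omega(r)$.

We also measure the error in the negative phase against $1+\beta$ rather than $\beta$, so that the degenerate and non-degenerate cases of \cite{DFS2} are treated at once. The exact modulus comes from an iteration with quadratic terms whose square is small compared with the error, a device used in \cite{DFS3}.

Section 2 reduces the theorem to a normalized setting and states the comparison result, which is proved in Section 3. Section 4 contains the Harnack inequality and the improvement of flatness. Theorem \ref{main} and its corollary are proved in Section 5, and Theorem \ref{sharp} in Section 6.

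\section{Normalization and non-degeneracy}

We use three standard facts. Assume (H1), (H3) and $I(\omega)\le1$, and observe that $\omega(r)\le\int_0^r\omega(t)\,dt/t$.

\smallskip
(L1) \emph{If $u$ is a solution, then $u^\pm\in H^1_{\rm loc}(B_1)$ and $\cL_\pm u^\pm\ge\pm f\chi_{\{\pm u>0\}}$ in $B_1$.} Apply the Kato and Caccioppoli inequalities to $(\pm u-\epsilon)^+$ and let $\epsilon\to0$.

\smallskip
(L2) \emph{If $|V|\le C\omega(1)$, then $\cL_\pm z=f+\dv V$ has a continuous solution $z\in H^1(B_1)$ with $|z|\le C\omega(1)$.} Summing over dyadic annuli, the Newtonian potential $z_1$ of $f\chi_{B_1}$ for the matrix $A_\pm(0)$ satisfies $|z_1|\le C\omega(1)$ and $|\nabla z_1|\le CI(\omega)$ in $B_1$. The equation for $z-z_1$ has as right hand side the divergence of a field bounded by $C\omega(1)$, and \cite[Theorems 8.16 and 8.24]{GT} apply.

\smallskip
(L3) \emph{Let $v\ge0$ be a continuous weak solution of $\cL_\pm v\ge-|f|$ in $B_R(x)\subset B_1$ which vanishes on $\{y_n<-\delta\}$ or on $\{y_n>\delta\}$. Then}
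\[
v(x)\le C\Big(\frac{|x_n|+\delta}R\Big)^{c}\sup_{B_R(x)}v+C\omega(1).
\]
By (L2) this reduces to the case $f=0$, which follows by iterating the weak Harnack inequality \cite[Theorem 8.18]{GT}.

\subsection{Normalized solutions}
By \emph{frozen data} we mean constant matrices $A^0_\pm$ satisfying (H1), a number $s\in[0,1]$, and a function $\Gamma$ on $[s-\frac12,s+\frac12]\times S^{n-1}$, with universally bounded $C^{1,1}$ norm, such that
\begin{equation}\label{Gamma}
\Gamma(s,e_n)=0,\qquad\kappa:=\p_b\Gamma(s,e_n)\ge0,\qquad\Gamma(b,\nu)\le\Gamma(b^+,\nu).
\end{equation}
A \emph{normalized solution with gauge $\omega$ and defect $\mu\in\R$} is a viscosity solution of \eqref{FB} with $0\in F(u)$, where $A_\pm$ and $f$ are as in (H1), (H3), and
\begin{equation}\label{normal}
|A_\pm-A^0_\pm|\le\omega(1),\qquad|\log G(b,\nu,x)-\mu-\Gamma(b,\nu)|\le\omega(1)
\end{equation}
for $b\ge0$, $|b-s|\le\frac12$.

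Such solutions arise by scaling. First extend $g$ to $-1\le t<0$ by $4g(-t/2)-3g(-t)-Ct^2$. For $C$ large this is a $C^{1,1}$ extension with $g(t)\le g(0)$ for $t<0$. Now let $u$ solve \eqref{FB} under (H1)--(H3), and let $x_0\in F(u)$, $B_r(x_0)\subset B_1$, $\alpha\ge\lambda/2$, $\beta\ge0$. Then
\begin{equation}\label{hat}
\hat u(x)=\frac{u^+(x_0+rx)}{\alpha r}-\frac{u^-(x_0+rx)}{(1+\beta)r}
\end{equation}
is a normalized solution with gauge $2\lambda^{-1}\omega(r\,\cdot)$ and defect $\log(G(\beta,e_n,x_0)/\alpha)$. With $t_0=\log(1+\beta)$, its frozen data are
\begin{equation}\label{frozen}
\begin{gathered}
A^0_\pm=A_\pm(x_0),\qquad s=\frac\beta{1+\beta},\\
\Gamma(b,\nu)=g(t_0+\log(1+b-s),\nu,x_0)-g(t_0,e_n,x_0).
\end{gathered}
\end{equation}

Given frozen data, put $s_+=1$, $s_-=s$, $L_\pm=\dv(A^0_\pm\nabla\,\cdot)$, $H_\pm=\{\pm x_n\ge0\}$ and $\tau=\nabla_\nu\Gamma(s,e_n)\in\R^{n-1}$. Subscripts $\pm$ label the members of a pair of functions. A pair $w=(w_+,w_-)$ is \emph{compatible} if $w_-=sw_+$ on $\{x_n=0\}$. The \emph{linearized problem} asks for a compatible pair with
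\begin{equation}\label{lin}
\begin{cases}
L_\pm w_\pm=0&\text{in }\{\pm x_n>0\},\\
\cB w:=\p_nw_+-\kappa\,\p_nw_--\tau\cdot\nabla'w_+=0&\text{on }\{x_n=0\}.
\end{cases}
\end{equation}
For a pair of polynomials let $\|P\|=\max_\pm\sup_{B_1}|P_\pm|$. The next result is the only one whose proof uses Definition \ref{visc}(2) directly. Its essential feature is that $\sigma$ may be much smaller than $I(\omega)$.

\begin{prop}[Comparison]\label{key}
There is a universal $\eta_0>0$ with the following property. Let $u$ be a normalized solution, let $\omega(1)\le\sigma$ and $\sigma+I(\omega)\le\eta_0$, and assume \eqref{flat} with $\delta=\sqrt\sigma$. Let $P$ be a compatible pair of polynomials of degree at most two, such that $P(0)=0$, $\|P\|\le\sqrt\sigma$, $L_\pm P_\pm=0$, and $\cB P$ is constant on $\{x_n=0\}$.
\begin{enumerate}
\item If $u\ge s_\pm x_n+P_\pm-\sigma$ in $K^\pm(u)$, then $\cB P\le\mu+C\sigma$.
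\item If $u\le s_\pm x_n+P_\pm+\sigma$ in $K^\pm(u)$, then $\cB P\ge\mu-C\sigma$.
\end{enumerate}
\end{prop}

We call \emph{quadratic solution} a pair of homogeneous quadratic polynomials solving \eqref{lin}.

\begin{defn}\label{defflat}
A solution $u$ is \emph{$(\eps,Q)$-flat in $B_r(x_0)$ with respect to $(\nu,\beta)$} if, in coordinates in which $\nu=e_n$, the function \eqref{hat} with $\alpha=G(\beta,\nu,x_0)$ satisfies
\[
|\hat u-s_\pm x_n-Q_\pm|\le\eps\quad\text{in }K^\pm(\hat u)\cap B_1,\qquad\hat u(e_n/2)>0,
\]
and $Q$ is a quadratic solution for the data \eqref{frozen}.
\end{defn}

In this case $\hat u$ satisfies \eqref{flat} with $\delta=\eps+\|Q\|$, provided that $\delta<1/2$. Indeed $\hat u\le0$ where $x_n\le-\delta$, and the connected set $B_1\cap\{x_n>\delta\}$ contains $e_n/2$ and does not meet $F(\hat u)$.

\subsection{Non-degeneracy}
We show that a flat free boundary forces $u$ to be close to a two-plane solution at a smaller scale.

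\begin{lem}\label{start}
Given $\eps,\bar r\in(0,1/4)$, there are $r_0\le\bar r$ and $\bar\delta>0$, depending only on $\eps,\bar r,\omega,n,\lambda,\Lambda$, such that the following holds under the hypotheses of Theorem \ref{main}. For each $x_0\in F(u)\cap B_{3/4}$ there is $\beta\ge0$ such that $u$ is $(\eps,0)$-flat in $B_{r_0}(x_0)$ with respect to $(e_n,\beta)$.
\end{lem}

\begin{proof}
Replace $u$ by $u(x_0+\varrho x)/\varrho$, with $\varrho\le\bar r$ small, and then decrease $\bar\delta$. We may thus assume that $x_0=0$ and that $I(\omega)$ and $\delta\log(e+\|u\|_\infty)$ are as small as we wish.

Let $v=u^+$ and $m=1+v(e_n/2)$. We first prove that
\begin{equation}\label{carleson}
v\le Tm\quad\text{in }B_{3/4},\qquad T\text{ universal},
\end{equation}
by the iteration used for the Carleson estimate in \cite{CFMS}. By (L2) and a Harnack chain, $v(x)\le Cm\,x_n^{-N}$ for $x\in B_{7/8}$ with $x_n\ge2\delta$, where $N$ is universal. Hence a point $x\in B_{7/8}$ with $v(x)\ge2^iTm$ satisfies $|x_n|\le2\delta+C(2^iT)^{-1/N}$. By (L3), $v(x)\le\frac14\sup_{B_R(x)}v+1$ for $R=C(|x_n|+\delta)$. So $v\ge2^{i+1}Tm$ at some point within distance $C\delta+C(2^iT)^{-1/N}$ of $x$. If \eqref{carleson} fails and $T$ is large, this step can be repeated $c/\delta$ times inside $B_{7/8}$. Then $\|u\|_\infty\ge2^{c/\delta}$, a contradiction.

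Consider a sequence of solutions along which $I(\omega)$ and $\delta\log(e+\|u\|_\infty)$ tend to zero. By \eqref{carleson}, (L2), (L3) and interior H\"older estimates, a subsequence of $v/m$ converges uniformly in $B_{2/3}$. The limit $v_0\ge0$ vanishes for $x_n\le0$ and solves a constant coefficient equation for $x_n>0$. Thus $|v_0-px_n^+|\le C|x|^2$, and $p\ge c\,v_0(e_n/2)$ by the Hopf lemma. In particular $1+pm\ge cm$ far along the subsequence. The same argument applies to $u^-$.

We conclude that, for any fixed small $r$, we may assume $\delta+I(\omega)\le r^2$ and
\[
|u^+-\alpha_0x_n^+|\le C(1+\alpha_0)r^2,\qquad|u^--\beta x_n^-|\le C(1+\beta)r^2\quad\text{in }B_r,
\]
for some $\alpha_0,\beta\ge0$. Define $\hat u$ by \eqref{hat} with $\alpha=\max\{\alpha_0,\lambda/2\}$. Then $\hat u\le s_\pm x_n+Cr$ in $K^\pm(\hat u)$. Proposition \ref{key}(2), with $P=0$, gives $\alpha\ge e^{-Cr}G(\beta,e_n,0)>\lambda/2$. Hence $\alpha=\alpha_0$, so that also $\hat u\ge s_\pm x_n-Cr$ in $K^\pm(\hat u)$. Part (1) now gives $\alpha\le e^{Cr}G(\beta,e_n,0)$. It suffices to take $r=c\eps$ and $r_0=\varrho r$.
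\end{proof}

\section{Construction of barriers}

In this section we prove Proposition \ref{key}. We need a class of bounded functions which is stable under nonlinear operations, under traces, and under the solution operator of \eqref{lin}. As in partial Schauder estimates \cite{DK}, we measure only tangential regularity.

\subsection{Tangential estimates}
Fix a smooth radial function $\phi$ on $\R^{n-1}$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $S_j$ be the Fourier multiplier $\phi(2^{-j}\xi)$ in the variable $y'$. Put $\Pi_0=S_0$, $\Pi_j=S_j-S_{j-1}$ for $j\ge1$, and $S_\infty={\rm Id}$.

A \emph{weight} is a positive sequence $a=(a_k)_{k\ge0}$ with $2^{-1/2}\le a_{k+1}/a_k\le2^{1/2}$ and $|a|:=\sum a_k<\infty$. For a bounded continuous function $v$ on $H_+$ or $H_-$, possibly vector valued, let
\[
|v|_k=\sup_y\frac1{|B'_{2^{-k}}|}\int_{B'_{2^{-k}}}|v(y'+x',y_n)|\,dx',\qquad
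\|v\|_a=\sup_{0\le k\le j}\frac{|\Pi_jv|_k}{a_k}.
\]
Functions on $\R^{n-1}$ are regarded as independent of $y_n$. Restriction to $\{y_n=0\}$ does not increase these norms. Convolution in $y'$ with a kernel $\mathsf k$ multiplies $|\cdot|_k$ by at most $\|\mathsf k\|_{L^1}$.

If $\|v\|_a\le M$, then for $k\le j$
\begin{equation}\label{LP}
\|\Pi_jv\|_\infty\le CMa_j,\qquad\sum_{i\le j}2^{i-j}|\Pi_iv|_k\le CMa_k.
\end{equation}
The first bound holds because $\Pi_j=S_{j+1}\Pi_j$ and the kernel of $S_{j+1}$ decays rapidly. For the second, use the first bound when $i<k$ and the definition when $i\ge k$. It follows that $v=\sum\Pi_jv$ uniformly, $\|v\|_\infty\le CM|a|$, and $\|\nabla'S_jv\|_\infty\le CM2^ja_j$.

The next lemma adapts the paralinearization argument of Bony and Meyer \cite{Bo,Me}.

\begin{lem}\label{comp}
Let $R$ be $C^{1,1}$ in a ball about the origin, with $R(0)=0$ and $DR(0)=0$. Let $\psi$ be continuous with $|\psi|+|\nabla'\psi|\le C\sqrt{a_0}$, and let $\|v\|_a\le M$, $M\ge1$. If $M^2\sqrt{|a|}$ is small enough, then
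\[\|R(\psi+v)\|_a\le C.\]
The constants depend on the ball and on $\|R\|_{C^{1,1}}$, but not on $M$ or $a$.
\end{lem}

\begin{proof}
Let $v_i=\psi+S_iv$ and $\epsilon=M\sqrt{|a|}$. Then $|v_i|\le C\epsilon$, and we may assume $\epsilon M\le1$. Fix $k\le j$ and write
\[
R(\psi+v)=R(v_j)+\sum_{i>j}\big(R(v_i)-R(v_{i-1})\big).
\]
For $j=0$ we have $|R(v_0)|\le C(a_0+M^2a_0^2)\le Ca_0$. For $j\ge1$ we use
\[|\nabla'R(v_j)|\le C|v_j||\nabla'v_j|\le C\big(a_0+\epsilon|S_jv|+\epsilon|\nabla'S_jv|\big).\]
The kernel of $\Pi_j$ has mean zero, so \eqref{LP} gives
\[
|\Pi_jR(v_j)|_k\le C2^{-j}|\nabla'R(v_j)|_k\le C2^{-j}a_0+C\epsilon\sum_{i\le j}2^{i-j}|\Pi_iv|_k\le Ca_k.
\]

For $i>j$ write $R(v_i)-R(v_{i-1})=T_i+E_i$, where $T_i=S_{i-4}[DR(v_{i-1})]\,\Pi_iv$. The Lipschitz constant of $DR(v_{i-1})$ in $y'$ is at most $C(\sqrt{a_0}+M2^ia_i)$. With Taylor's formula this yields
\[
|E_i|\le C(2^{-i}\sqrt{a_0}+Ma_i)\,|\Pi_iv|,\qquad\text{so}\qquad\sum_{i>j}|E_i|_k\le C\epsilon Ma_k.
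\]
The spectrum of $T_i$ lies in $\{|\xi|\ge3\cdot2^{i-3}\}$. Hence $\Pi_jT_i=0$ for $i\ge j+3$. The two remaining terms satisfy $|T_i|_k\le C\epsilon Ma_k$.
\end{proof}

To a weight we associate the modulus of continuity $\varpi(r)=\sum_ja_j\min\{1,2^jr\}$.

\begin{lem}\label{linear}
Let $V_\pm$ be vector fields on $H_\pm$, $f_\pm$ functions on $H_\pm$, and $q$ a function on $\R^{n-1}$, with
\[
\|V_\pm\|_a\le1,\qquad\|q\|_a\le1,\qquad\int_{B_{2^{-k}}(y)\cap H_\pm}|f_\pm|\le2^{-k(n-1)}a_k\quad\text{for all }y,\ k\ge0.
\]
For each $N\in\mathbb N\cup\{\infty\}$ there is a compatible pair $z_\pm\in C^1(H_\pm)$, linear in the data, which solves $L_\pm z_\pm-z_\pm=f_\pm+\dv V_\pm$ and has the following properties.
\begin{enumerate}
\item $\|z_\pm\|_\infty\le Ca_0$, $\|\nabla z_\pm\|_a\le C$, and $|\cB z-q|\le C\sum_{j>N}a_j$.
\item $\nabla z_\pm-(V_\pm)_ne_n/(A^0_\pm)_{nn}$ has modulus of continuity $C\varpi$.
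\item If $N<\infty$, then $z_+(\cdot,0)$ is smooth. If the data have compact support, then $z$ vanishes at infinity.
\item If a sequence of such data converges, $V_\pm$ and $q$ locally uniformly and $f_\pm$ in $L^1$, then the solutions converge pointwise.
\end{enumerate}
\end{lem}

\begin{proof}
We first work in one half-space and omit the subscript. Let $\cG$ be the Dirichlet Green function of $L-1$, and put
\[
z^0(y)=\int\cG(y,\tilde y)f(\tilde y)\,d\tilde y-\int\nabla_{\tilde y}\cG(y,\tilde y)\cdot V(\tilde y)\,d\tilde y.
\]
With $t=y_n$ and $\tilde t=\tilde y_n$, the Fourier transform of $\cG$ in $y'-\tilde y'$ is
\[
-\frac{e^{-i(\mathsf b\cdot\xi)(t-\tilde t)}}{2A^0_{nn}\,m(\xi)}\Big(e^{-m(\xi)|t-\tilde t|}-e^{-m(\xi)|t+\tilde t|}\Big),
\]
where $\mathsf b_i=A^0_{in}/A^0_{nn}$ and
\[
m(\xi)^2=\frac{1+\sum_{i,l<n}A^0_{il}\xi_i\xi_l}{A^0_{nn}}-(\mathsf b\cdot\xi)^2\ge c(1+|\xi|^2).
\]
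Localize this symbol smoothly to a neighborhood of the frequencies of $\Pi_j$, on which $m\simeq2^j$. Integration by parts in $\xi$ shows that the derivatives of order $l\le3$ of the localized kernel are bounded, for $t\ne\tilde t$, by
\begin{equation}\label{kernel}
C2^{j(n-2+l)}(1+2^j|y-\tilde y|)^{-n-1}.
\end{equation}
For $l\le2$ the only singular part is the Dirac mass in $\p_t\p_{\tilde t}\cG$. It contributes $(\Pi_jV_n)e_n/A^0_{nn}$ to $\Pi_j\nabla z^0$.

Let $k\le j$. For $l=2$ the function \eqref{kernel} has bounded integral. Hence the contribution of $V$ to $|\Pi_j\nabla z^0|_k$ is at most $C|\Pi_jV|_k\le Ca_k$. For $l=1$, the average of \eqref{kernel} over $y\in x+B'_{2^{-k}}$ is at most
\[C2^{k(n-1)}(1+2^k|x-\tilde y|)^{-n-1}.\]
Covering space by balls of radius $2^{-k}$, we see that $f$ also contributes at most $Ca_k$. So $\|\nabla z^0\|_a\le C$. With one derivative less we get $\|\Pi_jz^0\|_\infty\le C2^{-j}a_j$. Each $\Pi_j\nabla z^0$ is continuous, so $z^0$ is $C^1$ up to the boundary.

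Next, the pair of symbols $\mathsf e_\pm=s_\pm e^{-i(\mathsf b_\pm\cdot\xi)t-m_\pm(\xi)|t|}$ produces compatible solutions of the homogeneous equations. On these $\cB$ acts as the multiplier
\[
p(\xi)=-m_+(\xi)-\kappa s\,m_-(\xi)-i(\mathsf b_+-\kappa s\,\mathsf b_-+\tau)\cdot\xi.
\]
Since $\kappa s\ge0$, we have $|p(\xi)|\ge c(1+|\xi|)$. Define
\[
z_\pm=z^0_\pm+\sum_j\frac{\mathsf e_\pm}p(D')\,\Pi_jS_N(q-\cB z^0).
\]
After localization, a derivative of order $l$ of the kernel of $\mathsf e_\pm/p$ has $L^1(\R^{n-1})$ norm at most $C2^{j(l-1)}e^{-c2^j|t|}$. Since $\cB z-q=({\rm Id}-S_N)(\cB z^0-q)$, we obtain (1). For $N<\infty$ the trace of $z$ has bounded spectrum, so it is smooth. The decay in (3) and the convergence in (4) hold for each block by dominated convergence, and the blocks are uniformly summable.

For (2), remove the term $V_ne_n/A^0_{nn}$. What remains of the contribution of $V$ to $\Pi_j\nabla z^0$ is bounded by $Ca_j$ and has Lipschitz constant $C2^ja_j$. This follows from \eqref{kernel} with $l=3$; the jumps at $t=\tilde t$ give tangential kernels of $L^1$ norm $C2^j$. The same two bounds hold for $\Pi_j\nabla(z-z^0)$. Finally, $\cG$ is the difference of a Bessel kernel and its reflection, in suitable linear coordinates. Hence
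\[|\nabla_y\cG|+|y-\tilde y||\nabla_y^2\cG|\le C|y-\tilde y|^{1-n}e^{-c|y-\tilde y|}.\]
Summing over dyadic annuli, the contribution of $f$ to $\nabla z^0$ has modulus $C\varpi$.
\end{proof}

\subsection{The proof of Proposition \ref{key}}
We prove (1), and give the changes for (2) at the end. We choose universal constants $M\ll C_1\ll C_2\ll C_3$ in this order, and then $\eta_0$. In this proof $C$ does not depend on these choices.

Extend $f$ by zero, and extend $A_\pm$ by composing with the projection onto $\overline B_1$. Put $f_+=f$, $f_-=f\chi_{\{u<0\}}$, and $U=B'_{1/2}\times(-\frac12,\frac12)$. The sequence
\[
a_k=2^{-k/2}\sigma+\sup_{i\ge0}2^{-|i-k|/2}\omega(2^{-i})
\]
is a weight, with $a_k\ge\omega(2^{-k})$, $\sigma\le a_0\le2\sigma$ and $|a|\le C\eta_0$. Fix $N<\infty$ with $\sum_{j>N}a_j\le\sigma$.

Let $0\le\zeta\le1$ be smooth, with $\zeta=0$ in $B_{1/4}$ and $\zeta=1$ outside $B_{1/3}$. Define
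\begin{align*}
h_0&=P_+(y',0)-C_1\sigma|y'|^2,\\
\varphi_\pm&=P_\pm-s_\pm C_1\sigma|y'|^2-C_2\sigma\zeta+C_3\sigma(y_n^2-|y_n|)\quad\text{on }H_\pm,
\end{align*}
and multiply these functions by fixed cutoffs equal to $1$ in the unit ball. For $\eta_0$ small their $C^2$ norms are at most $C\sqrt\sigma$.

\medskip
\textbf{Step 1 -- Fixed point.} Let $\mathcal K$ be the set of compatible pairs $z_\pm\in C^1(H_\pm)$ such that
\[
\|z_\pm\|_\infty\le M\sigma,\qquad\|\nabla z_\pm\|_a\le M,\qquad\nabla z_\pm\text{ has modulus }M'\varpi.
\]
Here $M'$ may depend on $a$. The set $\mathcal K$ is convex, and compact for $C^1$ convergence on bounded sets. For $z\in\mathcal K$ put
\[
h=h_0+z_+(\cdot,0)+t,\qquad W_\pm=\varphi_\pm+z_\pm+s_\pm t,
\]
where the constant $t=t(z)$ is determined by
\begin{equation}\label{slide}
\max\{x_n+h(x'):x\in K^-(u)\cap\overline U\}=0.
\end{equation}
It depends continuously on $z$. The shear $\Phi(y)=(y',y_n-h(y'))$ preserves volume, and $\Phi,\Phi^{-1}$ are $2$-Lipschitz. Our barrier will be
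\[
v_\pm(x)=s_\pm x_n+W_\pm(\Phi^{-1}(x)),\qquad x\in\Phi(H_\pm).
\]

Let $J=I+e_n\otimes\nabla h$ and $E_\pm=A_\pm\circ\Phi-A^0_\pm$. Since $\dv(JA^0_\pm e_n)=0$, a change of variables in the weak formulation gives
\begin{equation}\label{pull}
\begin{gathered}
(\cL_\pm v_\pm)\circ\Phi=L_\pm W_\pm+\dv V_\pm,\\
V_\pm=s_\pm JE_\pm e_n+\big(J(A^0_\pm+E_\pm)J^T-A^0_\pm\big)\nabla W_\pm.
\end{gathered}
\end{equation}
On $\{y_n=0\}$, with $\jmath=\sqrt{1+|\nabla h|^2}$, define
\begin{equation}\label{slopes}
\begin{gathered}
\alpha=\jmath\,(1+\p_nW_+),\qquad\beta=\jmath\,(s+\p_nW_-),\qquad\nu=(\nabla h,1)/\jmath,\\
R=\log\alpha-\Gamma(\beta,\nu)-(\p_nW_+-\kappa\,\p_nW_--\tau\cdot\nabla h).
\end{gathered}
\end{equation}

By (H3) and \eqref{normal}, $|E_\pm|\le a_0$ and $|E_\pm(y)-E_\pm(\tilde y)|\le C(1+2^k|y-\tilde y|)a_k$ for every $k$. Hence $\|E_\pm\|_a\le C$. Both $V_\pm-s_\pm E_\pm e_n$ and $R$ are $C^{1,1}$ functions of $(E,\nabla h,\nabla W)$ which vanish to second order at the origin. For $\eta_0$ small, Lemma \ref{comp} gives
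\[\|V_\pm\|_a+\|R\|_a\le C.\]
Also $f_\pm\circ\Phi$ satisfies the hypothesis of Lemma \ref{linear} up to a factor $C$. Let $Tz$ be the solution given by that lemma for the data $f_\pm\circ\Phi$, $-V_\pm$ and $q=-R$.

If $M$ is a large universal constant, $Tz$ satisfies the first two conditions in the definition of $\mathcal K$. For the third, note that the derivatives of $V_\pm$ with respect to $\nabla h$ and $\nabla W_\pm$ are $O(M\sqrt{|a|})$. The functions $E_\pm,\nabla h_0,\nabla\varphi_\pm$ have a multiple of $\varpi$ as a modulus, uniformly in $z$ and $M'$. By Lemma \ref{linear}(2), $\nabla Tz$ has modulus $(C_a+CM\sqrt{|a|}\,M')\varpi$, with $C_a$ independent of $z$ and $M'$. Taking $M'=2C_a$, we get $T\mathcal K\subset\mathcal K$.

If $z^i\to z$ in $\mathcal K$, then the corresponding $\Phi^i,V^i_\pm,R^i$ converge locally uniformly. Since the $\Phi^i$ preserve volume, $f_\pm\circ\Phi^i\to f_\pm\circ\Phi$ in $L^1$. By Lemma \ref{linear}(4) and compactness, $T$ is continuous. The Schauder--Tychonoff theorem gives a fixed point, which we now call $z$. By \eqref{pull},
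\begin{equation}\label{fixed}
(\cL_\pm v_\pm-f_\pm)\circ\Phi=L_\pm\varphi_\pm+z_\pm,\qquad|\cB z+R|\le C\sigma.
\end{equation}
The function $h$ is smooth, because $N<\infty$.

\medskip
\textbf{Step 2 -- Contact point.} Let $\bar x$ realize the maximum in \eqref{slide}. Then $\bar x_n\le\sqrt\sigma$, and the points just above $\bar x$ lie in $\Omega^+(u)$. So $\bar x\in F(u)$ and $|\bar x_n|\le\sqrt\sigma$. The hypothesis at $\bar x$ gives $\bar x_n+P_+(\bar x',0)\le C\sigma$. Using also $0\in K^-(u)$, we find
\[
0=\bar x_n+h(\bar x')\le CM\sigma-C_1\sigma|\bar x'|^2+t,\qquad0\ge h(0)\ge t-M\sigma.
\]
Therefore $|t|\le CM\sigma$, and $|\bar x'|\le1/8$ for $C_1$ large. In particular $|h|\le C\sqrt\sigma$ and $\bar x\in U$.

\medskip
\textbf{Step 3 -- Comparison.} Let $D_\pm=U\cap\{\pm(x_n+h)>0\}$ and $\Sigma=\overline U\cap\{x_n+h=0\}$. By \eqref{slide}, $D_+\subset\Omega^+(u)$ and $u\ge0$ on $\Sigma$. From the definitions,
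\begin{align}
v_\pm&=-C_2\sigma\,\zeta\circ\Phi^{-1}\le0&&\text{on }\Sigma,\label{onS}\\
v_\pm&\le s_\pm x_n+P_\pm+(CM-C_2)\sigma&&\text{on }\p U\cap\overline{D_\pm}.\label{onU}
\end{align}
In \eqref{onU} we used that $|P_\pm\circ\Phi^{-1}-P_\pm|\le C\sigma$ and $\zeta\circ\Phi^{-1}=1$ on $\p U$.

For $C_2$ large, the hypothesis now gives $v_+\le u$ on $\p D_+$. We also have $v_-\le-u^-$ on $\p D_-$. This is clear on $\Sigma$ and at points of $K^-(u)$. At the remaining points $u>0$, so $|x_n|\le C\sqrt\sigma$. By compatibility of $P$, this bound on $x_n$ implies
\begin{equation}\label{strip}
s_\pm x_n+P_\pm(x)=s_\pm(x_n+h(x'))+O(C_1\sigma).
\end{equation}
Then \eqref{onU} gives $v_-\le0=-u^-$, for $C_2$ large.

For $C_3$ large, \eqref{fixed} yields $\cL_\pm v_\pm\ge f_\pm$ in $D_\pm$. By (L1) and the weak maximum principle,
\begin{equation}\label{order}
v_+\le u\quad\text{in }D_+,\qquad v_-\le-u^-\le u\quad\text{in }D_-.
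\end{equation}

\medskip
\textbf{Step 4 -- Free boundary condition.} Evaluate the quantities in \eqref{slopes} at $\bar x'$, and let $d(x)=(x_n+h(x'))/\jmath(\bar x')$. By \eqref{onS}, the $C^1$ functions $v_\pm$ vanish on $\Sigma$ near $\bar x$. Hence $v_+=(\alpha+o(1))d$ and $v_-=(\beta+o(1))d$ as $x\to\bar x$. By \eqref{order}, $\beta\ge0$, and for each small $\epsilon>0$
\[(\alpha-\epsilon)d^+-(\beta+\epsilon)d^-\le u\quad\text{near }\bar x.\]
Definition \ref{visc} and \eqref{normal} give $\log\alpha-\Gamma(\beta,\nu)\le\mu+\sigma$. On the other hand $\nabla h=\nabla'W_+$ at $(\bar x',0)$, so by \eqref{slopes} and \eqref{fixed}
\begin{equation}\label{last}
\log\alpha-\Gamma(\beta,\nu)=\cB\varphi+\cB z+R=\cB P+O(C_3\sigma).
\end{equation}
This proves (1).

For (2), reverse the signs in front of $C_1,C_2,C_3$ in $h_0$ and $\varphi$. Take $f_+=f\chi_{\{u>0\}}$ and $f_-=f$, and define $t$ by $\min_{K^+(u)\cap\overline U}(x_n+h)=0$. Step 1 is unchanged and Step 2 is symmetric. Now $D_-\subset\Omega^-(u)$, and Step 3 gives $u\le v_-$ in $D_-$ and $u^+\le v_+$ in $D_+$. Here \eqref{strip} is used at the points of $\p U\cap\overline{D_+}$ where $u\le0$. Since $u\le0$ in $D_-$, we obtain
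\[u\le(\alpha+\epsilon)d^+-(\beta-\epsilon)^+d^-\quad\text{near }\bar x.\]
By \eqref{normal} and \eqref{Gamma}, $\log\alpha\ge\mu+\Gamma(\beta^+,\nu)-\sigma\ge\mu+\Gamma(\beta,\nu)-\sigma$. We conclude by \eqref{last}.\qed

\section{Harnack inequality and improvement of flatness}

We pass to the limit by the half-relaxed limits of Barles and Perthame \cite{BP}. A Harnack inequality is then needed only for the linearized problem.

A \emph{relaxed solution} of \eqref{lin} consists of two bounded compatible pairs $\uw\le\ow$ on $B_1\cap H_\pm$, lower and upper semicontinuous respectively, with the following properties. Off $\{x_n=0\}$ they coincide and solve $L_\pm w_\pm=0$. Moreover, if $x_0\in B_1'$ and $\ell$ is a compatible pair of linear functions, then
\begin{equation}\label{jet}
\begin{aligned}
\uw_\pm(x)\ge\uw_\pm(x_0)+\ell_\pm(x-x_0)-o(|x-x_0|)&\ \Longrightarrow\ \cB\ell\le0,\\
\ow_\pm(x)\le\ow_\pm(x_0)+\ell_\pm(x-x_0)+o(|x-x_0|)&\ \Longrightarrow\ \cB\ell\ge0.
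\end{aligned}
\end{equation}
Since $\kappa\ge0$, every $C^1$ solution is a relaxed solution.

\subsection{Harnack inequality}
The constants below are uniform in $s\in[0,1]$.

\begin{lem}[Harnack inequality]\label{harnack}
There are universal $c_0,c_1,\rho_0\in(0,1)$ with the following property. If a relaxed solution satisfies, in $B_1$,
\[
m\le\uw_+\le\ow_+\le m+D,\qquad sm-c_1D\le\uw_-\le\ow_-\le s(m+D)+c_1D,
\]
then the same inequalities hold in $B_{\rho_0}$, with $(1-c_0)D$ in place of $D$ and another $m$.
\end{lem}

\begin{proof}
We may take $m=0$ and $D=1$. Replacing $w_\pm$ by $s_\pm-w_\pm$ if necessary, we assume $w_+(e_n/2)\ge1/2$. We claim that $\uw_+\ge c_1/16$ on $B'_{1/4}$, if $c_1$ is small.

Suppose this fails at $x_0$. Then a paraboloid $q(x')=m_0-c_1|x'-x_0'|^2$, with $0\le m_0<c_1/16$, lies below $\uw_+$ on $B_1'$ and touches it at some $x_1\in B'_{1/2}$. The functions $\uw_\pm-s_\pm q$ are nonnegative on $B_1'$ and at least $-2c_1$ everywhere, and $|L_\pm q|\le Cc_1$. By the interior Harnack inequality, $\uw_+-q\ge c$ in $B_{1/8}(e_n/2)$. The Hopf lemma and the boundary Lipschitz estimate give
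\[
\uw_+\ge q+(c-Cc_1)x_n,\qquad\uw_-\ge sq-Cc_1|x_n|\quad\text{in }B_{3/4}.
\]
Then \eqref{jet} at $x_1$ yields $c-Cc_1\le0$, which is false for $c_1$ small.

By the claim and the boundary Lipschitz estimate, in $B_{\rho_0}$ we have $\uw_\pm\ge s_\pm c_1/16-C\rho_0$ and $\ow_-\le s+C\rho_0$. For $\rho_0$ small the conclusion follows, with $m=c_0=c_1/32$.
\end{proof}

\begin{cor}\label{smooth}
If a relaxed solution is bounded by $1$, then $\uw=\ow=:w$ is a classical solution of \eqref{lin}, and $\|w_\pm\|_{C^3(B_{1/2}\cap H_\pm)}\le C$.
\end{cor}

\begin{proof}
Iterate Lemma \ref{harnack} at points of $B_1'$, starting from $D=2/c_1$, and use interior estimates. We find that $\uw=\ow$, with universal local $C^{\gamma_0}$ bounds for some $\gamma_0\in(0,\frac12]$.

We show next that $w$ is $C^1$. Let $0\le\chi\in C_c^\infty(B_1)$. Then
\[
(L_\pm-1)(\chi w_\pm)=\dv(2w_\pm A^0_\pm\nabla\chi)-w_\pm(L_\pm\chi+\chi).
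\]
Apply Lemma \ref{linear} with $a_k=2^{-k\gamma_0}$ and $N=\infty$. We get a compatible $C^1$ pair $z$ which solves the same equations, vanishes at infinity, and satisfies $\cB z=w_+\,\cB(\chi,s\chi)$.

Suppose that $\chi w_+-z_+$ has a positive maximum $m$ on $\{x_n=0\}$, attained at $x_0$. Let $Y_\pm=s_\pm\exp(-|x_n|/\sqrt{(A^0_\pm)_{nn}})$. Then $(L_\pm-1)Y_\pm=0$ and $\cB Y<0$. By the maximum principle $\chi w\le z+mY$, with equality at $x_0$.

If $\chi(x_0)>0$, the compatible pair $\psi=(z+mY)/\chi$ touches $w$ from above at $x_0$. There $\chi\,\cB\psi=m\,\cB Y<0$, contrary to \eqref{jet}. If $\chi(x_0)=0$, then $z+mY\ge-C|x-x_0|^2$ with equality at $x_0$, so $\cB(z+mY)(x_0)\ge0$. This is again impossible, since $\cB z(x_0)=0$. A negative minimum is excluded in the same way. Thus $\chi w=z$ on $\{x_n=0\}$, and hence everywhere.

So $w$ is a $C^1$ solution of \eqref{lin}, and so are its iterated tangential differences. Applying the $C^{\gamma_0}$ estimate to them repeatedly, as in \cite[Section 5.3]{CC}, we bound the tangential derivatives of $w$ of every order. The estimates for the Dirichlet problem in each half-ball complete the proof.
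\end{proof}

\subsection{Improvement of flatness}
We record two facts about quadratic solutions. They have the form
\[Q_\pm=s_\pm q(x')+x_nl_\pm(x')+c_\pm x_n^2.\]
The quadratic form $q$ and the linear form $l_-$ are arbitrary, $l_+=\kappa l_-+\tau\cdot\nabla q$, and $c_\pm$ are determined by $L_\pm Q_\pm=0$. Keeping $q$ and $l_-$ fixed, we obtain:

\smallskip
(Q1) \emph{If $A^0_\pm,s,\kappa,\tau$ and the coordinate frame change by at most $\epsilon$, the new problem has a quadratic solution within $C\epsilon\|Q\|$ of $Q$.}

\smallskip
Let $\xi=A^0_-e_n$. The matrix $A^0_--\xi\otimes\xi/\xi_n$ has zero last row and column. So the equation $L_-Q_-=0$ gives:

\smallskip
(Q2) $|Q_-(A^0_-e_n)|\le Cs\|Q\|$.

\begin{lem}[Improvement of flatness]\label{improve}
There are universal $\rho,\theta\in(0,1/4)$ with the following property. Assume {\rm(H1)--(H3)}, and let $u$ be $(\eps,Q)$-flat in $B_r(x_0)$ with respect to $(\nu,\beta)$, where
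\[
\eps\le\theta,\qquad\int_0^r\frac{\omega(t)}t\,dt\le\theta,\qquad\|Q\|^2+\omega(r)\le\theta\eps.
\]
Then $u$ is $(\rho^{3/2}\eps,Q')$-flat in $B_{\rho r}(x_0)$ with respect to some $(\nu',\beta')$, and
\[
|\nu'-\nu|+\Big|\log\frac{1+\beta'}{1+\beta}\Big|\le C\eps,\qquad\|Q'\|\le\rho\|Q\|+C\eps.
\]
\end{lem}

\begin{proof}
The constants $\rho$ and $C$ are specified in Step 3.

\medskip
\textbf{Step 1 -- Compactness.} Suppose the statement fails for a sequence $\theta_k\to0$. Rotate so that $\nu_k=e_n$, and let $u_k$ be the corresponding functions \eqref{hat}. They are normalized solutions with zero defect and gauges $\omega_k$. They satisfy \eqref{flat} with $\delta_k=\eps_k+\|Q_k\|$, and
\[
\eps_k\to0,\qquad I(\omega_k)\to0,\qquad\delta_k^2+\omega_k(1)=o(\eps_k).
\]
Along a subsequence, $A^0_{k,\pm},s_k,\kappa_k,\tau_k$ converge to $A^0_\pm,s,\kappa,\tau$, and $s_k/\eps_k$ has a limit in $[0,\infty]$. Put
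\[
w_{k,\pm}=\frac{u_k-s_{k,\pm}x_n-Q_{k,\pm}}{\eps_k}\quad\text{on }K^\pm(u_k),\qquad|w_{k,\pm}|\le1.
\]
By (L2) there are continuous $z_{k,\pm}$, tending uniformly to zero, with $\cL_{k,\pm}(w_{k,\pm}-z_{k,\pm})=0$ in $\Omega^\pm(u_k)$. We may thus assume that $w_{k,\pm}$ converges, locally uniformly in the open half-ball, to a solution of $L_\pm w_\pm=0$.

Let $\ow_\pm(x)$ and $\uw_\pm(x)$ be the largest and smallest subsequential limits of $w_{k,\pm}(x_k)$, over all $x_k\in K^\pm(u_k)$ with $x_k\to x$. For $x\in B_1'$, let $\overline h(x)$ and $\underline h(x)$ be the corresponding limits of $w_{k,+}(x_k)$ with $x_k\in F(u_k)$. We claim that
\begin{equation}\label{trace}
\ow_\pm=s_\pm\overline h,\qquad\uw_\pm=s_\pm\underline h\quad\text{on }B_1'.
\end{equation}
By compatibility of $Q_k$,
\begin{equation}\label{onF}
w_{k,-}-s_kw_{k,+}=O(\delta_k\|Q_k\|/\eps_k)=o(1)\quad\text{on }F(u_k).
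\end{equation}
Hence $\ow_\pm\ge s_\pm\overline h$. Conversely, let $m>s_\pm\overline h(x)$. In a fixed ball about $x$, and for large $k$, we have $w_{k,\pm}-z_{k,\pm}<m$ on $F(u_k)$. So $(w_{k,\pm}-z_{k,\pm}-m)^+$, extended by zero outside $\Omega^\pm(u_k)$, is a subsolution in that ball. By (L3), $\ow_\pm(x)\le m$. The argument for $\uw$ is the same. In particular $\uw$ and $\ow$ are compatible.

\medskip
\textbf{Step 2 -- Limiting Solution.} We check the first implication in \eqref{jet}; the second is symmetric. Suppose its hypothesis holds at $\bar x\in B_1'$. By \eqref{trace} and \eqref{onF}, along a subsequence there are $x_k\in F(u_k)$ with $x_k\to\bar x$ and $w_{k,\pm}(x_k)\to\uw_\pm(\bar x)$. Choose linear pairs $\ell_k\to\ell$ compatible with $s_k$. Given $\vartheta>0$, there is a small $R>0$ such that, for large $k$,
\[
w_{k,\pm}(x)\ge w_{k,\pm}(x_k)+\ell_{k,\pm}(x-x_k)-\vartheta R\quad\text{in }K^\pm(u_k)\cap B_R(x_k).
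\]
The function $\tilde u_k(x)=u_k(x_k+Rx)/R$ is a normalized solution with the same frozen data as $u_k$, zero defect, and gauge $R^{-1/2}\omega_k$. With $y_k=(x_k',0)$, put
\[
P_k(x)=\frac{Q_k(y_k+Rx)-Q_k(y_k)}R+\eps_k\ell_k(x).
\]
This pair is compatible, $L_{k,\pm}P_{k,\pm}=0$, and $\cB_kP_k=\eps_k\cB_k\ell_k$. Replacing $y_k$ by $x_k$ changes it by $O(\delta_k\|Q_k\|)=o(\eps_k)$. Since $u_k(x_k)=0$, we get
\[
\tilde u_k\ge s_{k,\pm}x_n+P_{k,\pm}-2\vartheta\eps_k\quad\text{in }K^\pm(\tilde u_k).
\]
For large $k$, Proposition \ref{key} applies with $\sigma=2\vartheta\eps_k$, because $\delta_k^2+\omega_k(1)=o(\eps_k)$. It gives $\cB_k\ell_k\le C\vartheta$. Letting $k\to\infty$ and then $\vartheta\to0$, we obtain $\cB\ell\le0$.

\medskip
\textbf{Step 3 -- Contradiction.} By Corollary \ref{smooth}, $\uw=\ow=w$ is smooth, and $w(0)=0$. Let $\ell$ and $Q^*$ be the linear and quadratic terms of its Taylor expansion at $0$. Both solve \eqref{lin} and are universally bounded. In particular
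\[
\ell_\pm=s_\pm\,p\cdot x'+b_\pm x_n,\qquad b_+=\kappa b_-+\tau\cdot p.
\]
Since the two relaxed limits agree,
\begin{equation}\label{taylor}
|u_k-s_{k,\pm}x_n-\eps_k\ell_\pm-Q_{k,\pm}-\eps_kQ^*_\pm|\le(C\rho^3+o(1))\eps_k\quad\text{in }K^\pm(u_k)\cap B_\rho.
\end{equation}

The new slope in the negative phase has to be nonnegative. We claim that
\begin{equation}\label{sign}
b_k:=(s_k+\eps_kb_-)^+=s_k+\eps_kb_-+o(\eps_k).
\end{equation}
This is clear if $s_k/\eps_k\to\infty$. Otherwise $s_k/\eps_k\to b<\infty$. Then $s=0$, so $w_-$ vanishes on $B_1'$. Divide the inequality $u_k(-tA^0_{k,-}e_n)\le0$ by $\eps_k$, for small fixed $t>0$, and use (Q2). In the limit,
\[-t\,(A^0_-)_{nn}(b+b_-)+O(t^2)\le0.\]
Hence $b+b_-\ge0$, and \eqref{sign} follows.

Now set
\[
\nu_k'=\frac{(\eps_kp,1)}{|(\eps_kp,1)|},\qquad\beta_k'=(1+\beta_k)b_k.
\]
Let $\alpha_k,\alpha_k'$ be the values of $G$ associated with $(e_n,\beta_k)$ and $(\nu_k',\beta_k')$ in Definition \ref{defflat}. By \eqref{frozen} and \eqref{sign},
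\[
\frac{\alpha_k'}{\alpha_k}=e^{\Gamma_k(b_k,\nu_k')}=1+\eps_kb_++o(\eps_k),\qquad\frac{1+\beta_k'}{1+\beta_k}=1+b_k-s_k=1+O(\eps_k).
\]
Consequently, in $B_1$,
\[
x_n+\eps_k\ell_+=\frac{\alpha_k'}{\alpha_k}\,x\cdot\nu_k'+o(\eps_k),\qquad s_kx_n+\eps_k\ell_-=b_k\,x\cdot\nu_k'+o(\eps_k).
\]
By (H2), the parameters of the linearized problems for $(\nu_k',\beta_k')$ and $(e_n,\beta_k)$ differ by $O(\eps_k)$. Apply (Q1) separately to $Q_k$ and to $\eps_kQ^*$. Since $\|Q_k\|\to0$, the new problem has a quadratic solution $\tilde Q_k=Q_k+\eps_kQ^*+o(\eps_k)$.

Divide \eqref{taylor} by $\alpha_k'/\alpha_k$ in the positive phase and by $(1+\beta_k')/(1+\beta_k)$ in the negative phase, and rescale $B_\rho$ to $B_1$. The inequalities of Definition \ref{defflat} then hold with $Q_k'=\rho\tilde Q_k$ and error $(C\rho^2+o(1))\eps_k$. Also $u_k(\rho\nu_k'/2)>0$ for large $k$. If $\rho$ is chosen with $C\rho^2\le\frac12\rho^{3/2}$, the conclusion of the lemma holds for large $k$. This is a contradiction.
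\end{proof}

\section{The proof of Theorem \ref{main}}

Let $\eps>0$ be a small universal constant, and choose $\bar r<1/4$ with $\int_0^{\bar r}\omega(t)\,dt/t\le\theta\eps$. Take $r_0$ and $\bar\delta\le r_0/4$ from Lemma \ref{start}. Set
\[
r_k=\rho^kr_0,\qquad\eps_k=\rho^{3k/2}\eps+2\theta^{-1}\omega(r_k).
\]
Since $\omega(r)/r$ is nonincreasing, we have $\omega(r_k)\le2\int_{r_{k+1}}^{r_k}\omega(t)\,dt/t$ and
\[
\eps_{k+1}\ge\rho^{3/2}\eps_k,\qquad\eps_k\le3\eps,\qquad\sum_k\eps_k\le C\eps.
\]

Fix $x_0\in F(u)\cap B_{3/4}$. We show by induction that $u$ is $(\eps_k,Q_k)$-flat in $B_{r_k}(x_0)$ with respect to some $(\nu_k,\beta_k)$, where
\[
\|Q_k\|\le C\sum_{j<k}\rho^{k-1-j}\eps_j
\]
and $C$ is the constant of Lemma \ref{improve}. For $k=0$ this is Lemma \ref{start}. Assume it for $k$. For $j<k$ we have $\eps_j^2\le3\eps\,\rho^{-3(k-j)/2}\eps_k$. Therefore $\|Q_k\|^2\le C\eps\eps_k\le\theta\eps_k/2$ if $\eps$ is small. Lemma \ref{improve} applies and gives the claim for $k+1$.

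That lemma also shows that $\nu_k$ and $\log(1+\beta_k)$ change by at most $C\eps_k$ at step $k$. By (H2), so does $\log G(\beta_k,\nu_k,x_0)$. Let $\nu(x_0)$ and $\beta(x_0)$ be the limits of $\nu_k$ and $\beta_k$. Comparing sums with integrals,
\[
\|Q_k\|+\sum_{j\ge k}\eps_j\le C\Big(\frac{r_k}{r_0}+\int_0^{r_k}\frac{\omega(t)}t\,dt+r_k\int_{r_k}^1\frac{\omega(t)}{t^2}\,dt\Big)\le\bar C\omega^*(r_k).
\]
The left hand side is also at most $C\eps$. Since $\omega^*$ is increasing and concave, \eqref{expansion} follows for all $r\le r_0$. By the remark after Definition \ref{defflat}, and for $\eps$ small, we also get $|\nu(x_0)-e_n|\le1/10$ and, in $B_r(x_0)$,
\begin{equation}\label{final}
\{(x-x_0)\cdot\nu(x_0)>r\eta(r)\}\subset\Omega^+(u)\subset\{(x-x_0)\cdot\nu(x_0)>-r\eta(r)\},
\end{equation}
where $\eta(r)=\min\{1/10,\bar C\omega^*(r)\}$.

By \eqref{flat}, each vertical line over $B'_{2/3}$ meets $F(u)$. Two intersection points would be at distance at most $2\delta<r_0$, which \eqref{final} excludes. So $F(u)$ is there the graph of a function $h$, with $\Omega^+(u)$ above it. By \eqref{final}, $h$ is differentiable and the normal at $x_0$ is $\nu(x_0)$. Finally, apply \eqref{final} at two free boundary points $x,y$, with $r=2|x-y|\le r_0$. Comparing the two slabs in $B_{r/2}(x)$ gives $|\nu(x)-\nu(y)|\le\bar C\omega^*(|x-y|)$. For larger distances the estimate is trivial.\qed

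\begin{proof}[Proof of Corollary \ref{cor}]
For \eqref{model}, (H2) holds after adjusting $\lambda,\Lambda$, and the oscillation of $g$ in $x$ is controlled by that of $A$. In (2), take for $\omega$ a multiple of $r^\gamma$.

In (1), $A$ has a concave Dini modulus, and a sum of gauges is a gauge. So it suffices to find a gauge for $f$. Let $f^*$ be its decreasing rearrangement and $m(r)=r^{1-n}\int_0^{|B_r|}f^*$. Then $\int_{B_r(x)\cap B_1}|f|\le r^{n-1}m(r)$, the quotient $m(r)/r$ is nonincreasing, and $\int_0^1m(r)\,dr/r\le C\|f\|_{L^{n,1}}$. The function
\[
\omega(r)=r+\frac3{2\sqrt r}\int_0^r\frac{m(t)}{\sqrt t}\,dt=r+\frac{3r}2\int_0^1\frac{m(rt)}{rt}\sqrt t\,dt
\]
is a gauge with $\omega\ge m$ and $I(\omega)<\infty$.
\end{proof}

\section{Optimality}

In this section we prove Theorem \ref{sharp}. Since $G$ is nondecreasing, Definition \ref{visc}(2) holds at every point where the free boundary condition holds classically. It holds vacuously at $x_0$ if $u$ takes both signs arbitrarily near $x_0$ in every open cone with vertex $x_0$.

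We identify the $(x_{n-1},x_n)$-plane with $\mathbb C$, and extend functions on it as constants in the other variables. Let $U(t)=\sqrt2\,t^+-t^-$, and let $\epsilon>0$ be small.

\begin{proof}[Proof of {\rm(a)}]
Here constants may depend on $\omega(1)$. For $r=|\zeta|\le1$ define
\begin{gather*}
\theta(r)=-\epsilon\int_r^1\frac{\omega(t)}t\,dt,\qquad p(r)=\epsilon r\int_r^1\frac{\omega(t)}{t^2}\,dt,\\
Z(\zeta)=\zeta\exp\big(i\theta(r)+ip(r)\zeta/r\big).
\end{gather*}
For $t\ge r$ we have $\omega(t)^2\le\omega(1)\omega(r)t/r$. Hence $p^2\le C\epsilon^2\omega$. With $\mathsf e=\frac i2\epsilon\omega(r)(1-\zeta/r)$, we compute
\[
\p_\zeta Z=\frac Z\zeta\Big(1+\frac{ip\zeta}r+\mathsf e\Big),\qquad\p_{\bar\zeta}Z=\frac Z{\bar\zeta}\,\mathsf e.
\]
In logarithmic polar coordinates $Z$ has differential $I+O(\epsilon)$, and it fixes the unit circle. So $Z$ is a bi-Lipschitz map of the disc onto itself, and $DZ$ is within $O(\epsilon)$ of a rotation. On the real axis its Jacobian is
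\[
\jmath(r)=1+p^2,\qquad\jmath(-r)=1+p^2-2\epsilon p\omega.
\]
Define
\[
u(Z(\zeta))=U(\operatorname{Im}\zeta),\qquad A(Z(\zeta))=\jmath(\operatorname{Re}\zeta)\,\frac{DZ\,DZ^T}{\det DZ},
\]
and complete $A$ by the identity in the other variables. In the variable $\zeta$, the equation $\dv(A\nabla u)=0$ reads $\dv(\jmath(\operatorname{Re}\zeta)\nabla U(\operatorname{Im}\zeta))=0$. It holds in both phases. The choice of $\jmath$ gives \eqref{model} for real $\zeta\ne0$.

The matrix $DZ\,DZ^T/\det DZ$ is a smooth function of $\mu=\p_{\bar\zeta}Z/\overline{\p_\zeta Z}$, equal to $I$ at $\mu=0$. Since $r\omega'\le\omega$ and $rp'=p-\epsilon\omega$, almost everywhere
\[
|\mu|+r|\nabla\mu|\le C\epsilon\omega(r),\qquad|\jmath(\pm r)-1|+r|\jmath'(\pm r)|\le C\epsilon\omega(r).
\]
It follows that $A$ has modulus $C\epsilon\omega$. To see this, use the gradient bounds when $|\zeta-\tilde\zeta|\le|\zeta|/2$ and the size bounds otherwise. Since $r(|\theta|+p)\le C\epsilon$, \eqref{flat} holds for small $\epsilon$.

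The free boundary consists of the origin and the points $Z(\pm r)=\pm re^{i(\theta(r)\pm p(r))}$. If $I(\omega)=\infty$, it winds infinitely often about the origin. It is then not a Lipschitz graph, and the viscosity condition at the origin is vacuous. If $I(\omega)<\infty$, then $Z$ is $C^1$ and $u$ is a classical solution. The chord from $0$ to $Z(r)$ makes with the tangent at $0$ the angle
\[
\theta(r)-\theta(0)+p(r)=\epsilon(\omega^*(r)-r)\ge c\epsilon\,\omega^*(r).
\]
The mean value theorem gives the lower bound.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Now let $r=|x|$, $\theta(r)=\epsilon\log\log(e/r)$, and $\mathsf n(r)=e_{n-1}\sin\theta+e_n\cos\theta$. Put
\[
v(x)=\frac{x\cdot\mathsf n(r)}{\sqrt{1+(x\cdot\mathsf n'(r))^2}},\qquad u=U(v).
\]
The gradient of the numerator is $\mathsf n+(x\cdot\mathsf n')x/r$, and these two terms are orthogonal where $v=0$. So $|\nabla v|=1$ on $F(u)\setminus\{0\}$, and \eqref{model} holds there. For $j=1,2,3$ we have $|\mathsf n^{(j)}|\le C\epsilon r^{-j}/\log(e/r)$. Hence $|\nabla v|\le1+C\epsilon$ and, in both phases,
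\[
|\Delta u|\le\frac{C\epsilon}{|x|\log(e/|x|)}.
\]
The right hand side has $L^{n,q}$ norm at most $C_q\epsilon$ for every $q>1$. Since $r\theta\le C\epsilon$, \eqref{flat} holds. Since $\theta\to\infty$ as $r\to0$, $u$ changes sign arbitrarily near $0$ in every open cone with vertex $0$. We conclude as in (a).
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
We construct a planar solution with a periodic row of holes, by the classical free streamline method. For $\operatorname{Im}\zeta\ge0$ put $E=e^{i\zeta}$. Let $b\in(0,1)$ solve $2(b+1/b)=5-3\epsilon$, and define
\[
v(\zeta)=\operatorname{Im}\zeta+\epsilon\log\Big|\frac{2E-1}{2-E}\Big|,\qquad Z'(\zeta)=\frac2b\Big(\frac{1-bE}{2-E}\Big)^2,\quad Z(0)=0.
\]
Since $Z'=1+O(\epsilon)$, the map $Z$ is univalent. Also $Z-\zeta/(2b)$ is bounded and $2\pi$-periodic. On the real axis $v=0$ and
\[|\nabla v|=1-\frac{3\epsilon}{|2-E|^2}=|Z'|.\]
So $v\circ Z^{-1}$ has unit gradient on the periodic curve $Z(\R)$.

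For small $\epsilon$, $v>0$ where $|E|<1$ and $|E-\frac12|\ge\frac14$. In the remaining disc $v=\epsilon\log|\Theta|$, with $\Theta=E^{-1/\epsilon}(2E-1)/(2-E)$. There $|\Theta|\le1$ forces $|E-\frac12|\le C(3/4)^{1/\epsilon}$. Moreover, locally uniformly in $\xi$,
\[
\epsilon^{-1}2^{-1/\epsilon}\,\Theta(\tfrac12+\epsilon\xi)\to\tfrac43\,\xi e^{-2\xi}\quad\text{as }\epsilon\to0.
\]
Thus $\{|\Theta|<1\}$, suitably dilated, converges smoothly to a disc, and $|\nabla v|\simeq\epsilon2^{1/\epsilon}$ on its boundary.

Fix a small $\epsilon$. Then $\{v\circ Z^{-1}<0\}$ is a union of horizontal translates $D_j$ of one smooth uniformly convex domain $D$, and $|\nabla(v\circ Z^{-1})|>1$ on $\p D$. By the Gauss map, this gradient norm is a smooth function $G_\infty(\nu)$ of the outer normal. Extend $G_\infty$ smoothly to $S^{n-1}$, with $G_\infty\ge1$. Let $\chi$ be smooth and nondecreasing, with $\chi(0)=0$ and $\chi=1$ on $[1,\infty)$. Then $G(\beta,\nu)=G_\infty(\nu)^{\chi(\beta)}$ satisfies (H2).

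Let $\phi_j>0$ be the first Dirichlet eigenfunction of $D_j$, with eigenvalue $k^2$, normalized by $\min_{\p D_j}|\nabla\phi_j|=1$. Given $R>1$, set $u=0$ below the curve $Z(\R)$, and $u=v\circ Z^{-1}$ where this function is positive. In $\R^{n-2}\times D_j$ set
\[
u=-e^{k(x_1+R)}\phi_j(x_{n-1},x_n).
\]
Then $u$ is a classical solution in $B_R$. Indeed $u_\nu^-=0$ on the lower boundary, and $u_\nu^-\ge1$ on the tubes. The free boundary lies in a fixed strip, and $|u|\le e^{CR}$. The function $u(Rx)/R$, with $R=C/\delta$, has the required properties.
\end{proof}

\begin{proof}[Proof of {\rm(d)}]
By Runge's theorem there is a planar harmonic polynomial $v$ which is close to $\pm1$ on $\overline B_1\cap\{\pm x_n\ge\delta\}$ and close to $-x_n$ on $\overline B_{\delta/2}$. It changes sign at least three times on the vertical axis in $B_{1/2}$. Adding a small constant, we make $0$ a regular value. Let $\psi\ge0$ be smooth and equal to $|\nabla v|^{-2}$ on $\{v=0\}\cap\overline B_1$. Then
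\[
u=\sqrt{M^2+\psi}\;v^+-Mv^-
\]
satisfies \eqref{model} and \eqref{flat}. In each phase $\Delta u=O(1/M)$, so it suffices to take $M$ large.
\end{proof}

\end{document}
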